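\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\lh}{\hat{\ell}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\large\bf A MAXIMUM PRINCIPLE PROOF OF THE\\[3pt]
EDGEWORTH CORRECTION IN SPIKED PCA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Yang and Johnstone found the first Edgeworth correction for the largest
sample eigenvalue in a Gaussian model with one supercritical spike, when
the dimension $p$ grows in proportion to the sample size $n$. We give a
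short, self-contained proof that uses no limit theorem from probability
or random matrix theory. As a function of the threshold and the spike, the
distribution function of the eigenvalue solves an exact parabolic
equation. The Edgeworth approximation nearly solves the same equation,
and the maximum principle shows that the two are close. With coefficients
evaluated at $p/n$, the remainder improves from $o(n^{-1/2})$ to
$O(n^{-1})$, and the argument extends to all orders.

\vspace{9pt}
\noindent{\it Key words and phrases:}
Edgeworth expansion, largest eigenvalue, maximum principle, spiked PCA
model.
\end{quotation}

\section{Introduction}

A sufficiently strong principal component produces a sample eigenvalue
that separates from the noise and is approximately normal. This paper
concerns the leading error in that approximation, in the following
setting.

\medskip
\textbf{Model (M).} The $n$ rows of $X$ are independent
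$N_{p+1}(0,\Sigma)$ vectors, where $\Sigma$ has one eigenvalue $\ell$ and
$p$ eigenvalues equal to $1$. As $n\to\infty$, the ratio $\gamma_n=p/n$
tends to $\gamma\in(0,\infty)$, and the spike $\ell>1+\sqrt\gamma$ stays
fixed.

\medskip
Write $\lh$ for the largest eigenvalue of $S=n^{-1}X^\top X$, and set
\begin{equation}\label{eq:rhosigma}
\rho(\ell,\gamma)=\ell+\frac{\gamma\ell}{\ell-1},\qquad
\sigma^2(\ell,\gamma)=2\ell^2\Big(1-\frac{\gamma}{(\ell-1)^2}\Big),\qquad
R_n=\sqrt n\,\frac{\lh-\rho(\ell,\gamma_n)}{\sigma(\ell,\gamma_n)}.
\end{equation}
Asymptotic normality above the threshold $1+\sqrt\gamma$ goes back to
Baik, Ben Arous and P\'ech\'e (2005) for complex data and to Paul (2007)
for real data. Yang and Johnstone (2018) determined the term of order
$n^{-1/2}$ in the distribution of $R_n$. They linearize the eigenvalue
equation, condition on the noise eigenvalues, and apply a uniform version
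of an Edgeworth theorem of Petrov (1975). To remove the conditioning and
the linearization error, they use the central limit theorem of Bai and
Silverstein (2004), the concentration inequality of Guionnet and Zeitouni
(2000), and a delta method. Yang (2019) extended this approach to several
spikes, and Wei, Hu and Bai (2025) to non-Gaussian data.

The proof given here needs none of these tools. It rests on one
differential equation, valid for every $n$ and $p$, which follows from two
integrations by parts.

The equation itself is classical. For $n>p$, Constantine (1963) expressed
the distribution of $\lh$ through a hypergeometric function of matrix
argument, and our equation is one member of Muirhead's (1970a) system for
that function, restricted to $p$ equal population eigenvalues. Muirhead
(1970b) used the system to derive expansions in fixed dimension, including
one for the largest root, and Hashiguchi et al.\ (2013) used it for
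numerical evaluation. The idea of treating the spike as a space variable
and the threshold as time comes from Bloemendal and Vir\'ag (2013), who
characterized the limit law at the phase transition by a parabolic
equation; Ram\'irez and Rider (2017) give a hard edge analogue. Comparison
with barrier functions is a standard technique (Protter and Weinberger
(1967)). Our contribution is to apply it to the finite sample equation
with $p$ proportional to $n$.

\section{Main Result}

Let $\Phi$ and $\phi$ be the distribution function and density of
$N(0,1)$, and define
\begin{equation}\label{eq:p1}
p_1(x;\ell,\gamma)=\sqrt2\;
\frac{\tfrac13[(\ell-1)^3+\gamma](1-x^2)-\tfrac12\gamma\ell}
{[(\ell-1)^2-\gamma]^{3/2}}.
\end{equation}

\begin{theorem}[Yang and Johnstone (2018)]\label{th:first}
Under Model (M), uniformly in $x\in\mathbb R$,
\[
\mP(R_n\le x)=\Phi(x)+n^{-1/2}p_1(x;\ell,\gamma)\phi(x)+o(n^{-1/2}).
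\]
\end{theorem}

Our approach is to let the spike vary. For fixed $n$ and $p$, put
\[
F(t,\ell)=\mP_\ell(\lh\le t),\qquad h=\ell-1,\qquad D=\ell\,\partial_\ell .
\]
We show that $\cL F=0$, where
\begin{equation}\label{eq:L}
\cL=2D^2-\frac n\ell\big(t-\rho(\ell,\gamma_n)\big)D
+\frac1h\,(t\,\partial_t+D).
\end{equation}
The centering $\rho$ is already visible in the drift. In the standardized
variable $x$, the leading part of $\cL$ is a multiple of
$\partial_x^2+x\partial_x$, which annihilates $\Phi$, and the next part
determines $p_1$. This leads to a sharper form of Theorem \ref{th:first}.

\begin{theorem}\label{th:second}
Under Model (M), uniformly in $x\in\mathbb R$,
\[
\mP(R_n\le x)=\Phi(x)+n^{-1/2}p_1(x;\ell,\gamma_n)\phi(x)+O(n^{-1}).
\]
\end{theorem}

The coefficients of $p_1$ are continuous in $\gamma$, so
$\sup_x|p_1(x;\ell,\gamma_n)-p_1(x;\ell,\gamma)|\phi(x)\to0$. Hence
Theorem \ref{th:second} implies Theorem \ref{th:first}, with no condition
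on the rate at which $\gamma_n\to\gamma$.

\medskip
\textbf{Remark.} Yang and Johnstone also state their result with the
polynomial written as
$\frac16\kappa_{2,n}^{-3/2}\kappa_{3,n}(1-x^2)-\kappa_{2,n}^{-1/2}\mu(g_n)$.
Here the $\kappa_{j,n}$ are Marchenko--Pastur integrals and $\mu(g_n)$ is a
Bai--Silverstein mean, whose closed forms are
\[
\kappa_{2,n}=\frac{2h^2}{\ell^2(h^2-\gamma_n)},\qquad
\kappa_{3,n}=\frac{8h^3(h^3+\gamma_n)}{\ell^3(h^2-\gamma_n)^3},\qquad
\mu(g_n)=\frac{\gamma_nh}{(h^2-\gamma_n)^2}.
\]
That polynomial is therefore $p_1(x;\ell,\gamma_n)$, and Theorem
\ref{th:second} covers this version too. These quantities do not enter our
proof.

\section{Proof}

\subsection{Outline}

From now on $\ell_*$ denotes the spike of Model (M), and $\ell$ is a
variable. We write $\rho$ and $\sigma$ for $\rho(\ell,\gamma_n)$ and
$\sigma(\ell,\gamma_n)$, and
\[
\rho'=\partial_\ell\rho=1-\gamma_n/h^2,\qquad\text{so that}\qquad
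\sigma^2=2\ell^2\rho'.
\]
After a rotation we may take $X=[\sqrt\ell\,z,\ Z]$, where
$z\in\mathbb R^n$ and $Z\in\mathbb R^{n\times p}$ have independent
$N(0,1)$ entries. Then $n\lh$ is the largest eigenvalue of
$\ell zz^\top+ZZ^\top$, so $F$ is nonincreasing in $\ell$. The function to
be compared with $F$ is
\[
G(t,\ell)=\Phi(x)+n^{-1/2}p_1(x;\ell,\gamma_n)\phi(x),\qquad
x=\sqrt n\,(t-\rho)/\sigma .
\]

Since $\rho(\cdot,\gamma)$ is strictly increasing above $1+\sqrt\gamma$,
we can fix constants with
\begin{equation}\label{eq:constants}
1+\sqrt\gamma<\ell_0<\ell_1<\ell_*,\qquad
\rho(\ell_1,\gamma)<t_0<\rho(\ell_*,\gamma)<t_1<t_2,\qquad
\ell_2=2t_2 .
\end{equation}
We work on the rectangle $Q=[t_0,t_2]\times[\ell_0,\ell_2]$, with $t$
horizontal. Except in Lemma \ref{lem:pde}, $n$ is assumed large. The
letters $c,C$ denote positive constants that do not depend on $n,t,\ell$.
On $Q$, the functions $h,\rho',\sigma$ lie between two such constants.
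Also, by \eqref{eq:constants} and $\rho>\ell$,
\begin{equation}\label{eq:edges}
x\ge c\sqrt n\ \text{ on the bottom edge }\ell=\ell_0,\qquad
x\le-c\sqrt n\ \text{ on the top edge }\ell=\ell_2 .
\end{equation}
The proof has four steps, one in each subsection below.

\begin{description}
\item[Step 1] Derive the \emph{exact equation} $\cL F=0$.
\item[Step 2] Check that $G$ is an \emph{approximate solution}.
\item[Step 3] Prove \emph{tail bounds} for $F$ on the top and bottom edges
of $Q$.
\item[Step 4] Bound $F-G$ inside $Q$ by \emph{comparison} with a barrier.
\end{description}

Steps 3 and 4 use the maximum principle in the following form. Write
\[
\cL=2D^2-BD+(t/h)\,\partial_t,\qquad B=n(t-\rho)/\ell-1/h .
\]

\begin{description}
\item[(MP)] Let $u$ be smooth on a closed rectangle in $\{t>0,\ \ell>1\}$,
possibly unbounded to the right. If $u$ attains its maximum at a point
that is not on the right edge, and $Du=0$ at that point, then $\cL u\le0$
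there.
\end{description}

\noindent Indeed, Taylor's formula gives $\partial_tu\le0$ and $D^2u\le0$
at such a point. The condition $Du=0$ is automatic away from the top and
bottom edges.

\subsection{An exact equation}

\begin{lemma}\label{lem:pde}
For all $n,p\ge1$, the function $F$ is smooth and satisfies $\cL F=0$ on
$\{t>0,\ \ell>1\}$.
\end{lemma}

\begin{proof}
Put $U=|z|^2$, $V=\tr Z^\top Z$, $W=|Z^\top z|^2$, and write
$\av{\xi}=\E[\xi\,\mathbf 1\{\lh\le t\}]$. Let $a=nt/\ell$ and $b=nt$.
The substitution $X=\sqrt{nt}\,[w,Y]$ gives
\[
F=(2\pi)^{-n(p+1)/2}\,a^{n/2}\,b^{np/2}
\int_{\|[w,Y]\|\le1}
\exp\big(-\tfrac12a|w|^2-\tfrac12b\tr Y^\top Y\big)\,dw\,dY,
\]
where $\|\cdot\|$ is the operator norm. The domain is compact and does not
depend on $a,b$, so $F$ is smooth and we may differentiate under the
integral. As $D=-a\partial_a$ and $t\partial_t+D=b\partial_b$,
\begin{equation}\label{eq:scores}
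2DF=\av{U-n},\qquad 4D^2F=\av{(U-n)^2-2U},\qquad
2(t\partial_t+D)F=\av{np-V}.
\end{equation}
We need two relations among these moments.

First condition on $Z$. The matrix $A=ntI-ZZ^\top$ is almost surely
nonsingular. The event $\{\lh\le t\}$ is empty unless $A$ is positive
definite, and is then the ellipsoid $\ell z^\top A^{-1}z\le1$. The vector
field $v(z)=Az-\ell|z|^2z$ is tangent to its boundary, because
$v^\top A^{-1}z=|z|^2(1-\ell z^\top A^{-1}z)$. The divergence theorem for
$e^{-|z|^2/2}v$ therefore gives $\av{z^\top v}=\av{\operatorname{div}v}$,
that is,
\begin{equation}\label{eq:div}
\av{ntU-W-\ell U^2}=\av{n^2t-V-(n+2)\ell U}.
\end{equation}

Next let $X_0,\dots,X_p$ be the columns of $X$. For $j\ge1$, the rotation
\[
(X_0,X_j)\mapsto(X_0\cos\theta+X_j\sin\theta,\ X_j\cos\theta-X_0\sin\theta)
\]
preserves $\lh$ and Lebesgue measure. Make this change of variables in the
integral defining $\av{X_0^\top X_j}$, and differentiate at $\theta=0$.
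The derivative of $X_0^\top X_j$ is $|X_j|^2-|X_0|^2$, and that of the log
density of $X$ is $(h/\ell)X_0^\top X_j$. Hence
$\av{|X_j|^2-|X_0|^2+(h/\ell)(X_0^\top X_j)^2}=0$. Summing over $j$,
\begin{equation}\label{eq:rot}
\av{V-p\ell U+hW}=0 .
\end{equation}

Eliminate $W$ between \eqref{eq:div} and \eqref{eq:rot}, and divide by
$\ell$:
\[
\av{U^2-(n+2)U-\frac{nt}{\ell}(U-n)+\frac{pU-V}{h}}=0 .
\]
Since $n\rho/\ell=n+p/h$, this is the same as
\[
\av{(U-n)^2-2U-\frac n\ell(t-\rho)(U-n)+\frac{np-V}{h}}=0 .
\]
By \eqref{eq:scores}, the left side is $2\cL F$.
\end{proof}

\subsection{An approximate solution}

Let $\cP$ be the class of functions of the form (polynomial in
$x$)${}\times\phi(x)$, whose coefficients are fixed smooth functions of
$(\ell,\gamma_n)$ on the region $\ell>1+\sqrt{\gamma_n}$, $\gamma_n>0$.
On $Q$, every member of $\cP$ is bounded in absolute value by $C/(1+x^2)$.

\begin{lemma}\label{lem:approx}
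On $Q$ we have $|\cL G|\le C/(1+x^2)$.
\end{lemma}

\begin{proof}
Put $\tau=\sigma/(2\ell)$ and $k=(D\sigma)/\sigma$. From
\eqref{eq:rhosigma},
\begin{equation}\label{eq:tauk}
2\tau^2=\rho'=\frac{h^2-\gamma_n}{h^2},\qquad
k-1=\frac{D\tau}{\tau}=\frac{\gamma_n\ell}{h(h^2-\gamma_n)},\qquad
\frac\rho\sigma-\tau=\frac{\gamma_n\ell}{2\tau h^2}=h\tau(k-1).
\end{equation}
Change coordinates from $(t,\ell)$ to $(x,\ell)$, and let
$T=\ell\partial_\ell-kx\partial_x$, with $\partial_\ell$ now taken at
fixed $x$. Then
\[
D=-\sqrt n\,\tau\partial_x+T,\qquad
t\partial_t=(\sqrt n\,\rho/\sigma+x)\partial_x,\qquad
n(t-\rho)/\ell=2\sqrt n\,\tau x .
\]
Substituting in \eqref{eq:L} and using the last identity in
\eqref{eq:tauk}, we get $\cL=n\cL_0+\sqrt n\,\cL_1+\cL_2$, where
\begin{align*}
\cL_0&=2\tau^2(\partial_x^2+x\partial_x),\\
\cL_1&=-2\tau(\partial_x+x)T-2T\circ(\tau\partial_x)+\tau(k-1)\partial_x,\\
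\cL_2&=2T^2+(T+x\partial_x)/h .
\end{align*}
Each $\cL_i$ sends $\Phi$ and all members of $\cP$ into $\cP$. Clearly
$\cL_0\Phi=0$. From $T\Phi=-kx\phi$, $(\partial_x+x)(x\phi)=\phi$ and
$T(\tau\phi)=\tau(k-1+kx^2)\phi$, we find
\begin{equation}\label{eq:L1}
\cL_1\Phi=-\tau\,[\,2k(x^2-1)+k-1\,]\,\phi .
\end{equation}
The Hermite polynomials, defined by $H_j\phi=(-\partial_x)^j\phi$, satisfy
$H_{j+2}=xH_{j+1}-(j+1)H_j$, and so
\begin{equation}\label{eq:hermite}
\cL_0(H_j\phi)=-2\tau^2(j+1)H_j\phi .
\end{equation}
As $H_0=1$ and $H_2=x^2-1$, the equation $\cL_0q_1+\cL_1\Phi=0$ is solved
by
\[
q_1=\Big[\frac{k}{3\tau}(1-x^2)-\frac{k-1}{2\tau}\Big]\phi .
\]
By \eqref{eq:tauk},
\[
\frac k{3\tau}=\frac{\sqrt2\,(h^3+\gamma_n)}{3(h^2-\gamma_n)^{3/2}},\qquad
\frac{k-1}{2\tau}=\frac{\gamma_n\ell}{\sqrt2\,(h^2-\gamma_n)^{3/2}},
\]
so $q_1=p_1(x;\ell,\gamma_n)\phi(x)$ and $G=\Phi+n^{-1/2}q_1$. Thus the
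terms of order $n$ and $\sqrt n$ in $\cL G$ vanish, leaving
\[
\cL G=\cL_2\Phi+\cL_1q_1+n^{-1/2}\cL_2q_1 .
\]
The functions $\cL_2\Phi$, $\cL_1q_1$ and $\cL_2q_1$ all belong to $\cP$.
\end{proof}

\subsection{Tail bounds}

The bound on the top edge involves only a chi-squared variable. The bound
on the bottom edge comes from the equation itself.

\begin{lemma}\label{lem:tail}
For each fixed integer $m\ge1$, uniformly in $t\in[t_0,t_2]$,
\[
F(t,\ell_2)=O(n^{-m}),\qquad 1-F(t,\ell_0)=O(n^{-m}).
\]
\end{lemma}

\begin{proof}
Since $\lh\ge\ell|z|^2/n$ and $\ell_2=2t_2$, Markov's inequality gives
\[
F(t,\ell_2)\le\mP(|z|^2\le n/2)\le e^{n/4}\,\E e^{-|z|^2/2}=(e/4)^{n/4}.
\]

For the second bound, consider the strip
$[t_0,\infty)\times[\ell_0,\ell_1]$. There $t>1$, and $B\ge cnt$ by
\eqref{eq:constants}. Put $s=\log(\ell/\ell_0)$ and
$s_1=\log(\ell_1/\ell_0)$. Then
\[
\cL s^{m+2}=(m+2)\,s^m\,(2m+2-Bs)\le\frac{C}{n^mt},
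\]
because the middle expression is positive only when $s<(2m+2)/B$. Also
$\cL(1/t)=-1/(ht)$. So for a large enough constant $M$, the function
\[
u=1-F-(s/s_1)^{m+2}-\frac{M}{n^mt}
\]
satisfies $\cL u>0$ throughout the strip.

Suppose that $u$ is positive somewhere. Since $u\le1-F(t,\ell_1)\to0$ as
$t\to\infty$, it attains a positive maximum. The maximum is not on
$\ell=\ell_1$, where $u<0$. If it is on $\ell=\ell_0$, then $Du\le0$ by
maximality, while $Du=-DF\ge0$ by monotonicity. In all cases, then, $Du=0$
at the maximum, and (MP) contradicts $\cL u>0$. Hence $u\le0$, which at
$\ell=\ell_0$ is the required bound.
\end{proof}

\subsection{Comparison}

We know nothing useful about $F-G$ on the right edge of $Q$. The next
lemma shows that this edge has negligible influence on the part of $Q$
where $t\le t_1$.

\begin{lemma}\label{lem:compare}
Fix $\alpha>0$. Let $w=w_n$ be smooth on $Q$, with
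\[
|w|\le C\ \text{ and }\ |\cL w|\le\frac{Cn^{1-\alpha}}{1+x^2}\ \text{ on }Q,
\qquad
|w|\le Cn^{-\alpha}\ \text{ on the top and bottom edges}.
\]
Then $w=O(n^{-\alpha})$ uniformly on $[t_0,t_1]\times[\ell_0,\ell_2]$.
\end{lemma}

\begin{proof}
Let $y=\sigma x=\sqrt n\,(t-\rho)$. Choose a constant $K\ge1$ with
$K\ge8\sigma^2$ on $Q$, and set
\[
f=\frac1{K+y^2},\qquad \psi=\big(1+e^{\sqrt n\,(t-t_1)}\big)f .
\]
Then $f_y=-2yf^2$, so $|f_y|\le f$, and
\[
\sigma^2f_{yy}+yf_y=-f^2\,(2\sigma^2+2y^2-8\sigma^2y^2f)
\le-f^2(2\sigma^2+y^2)\le-cf .
\]
From $Dy=-\sqrt n\,\ell\rho'$ we get $2(Dy)^2=n\rho'\sigma^2$ and
$\cL y=n\rho'y+O(\sqrt n)$ on $Q$. Therefore
\[
\cL f=2(Dy)^2f_{yy}+(\cL y)f_y\le(-cn+C\sqrt n)f .
\]
The first factor of $\psi$ depends only on $t$, and its logarithmic
derivative is at most $\sqrt n$. So also
$\cL\psi\le(-cn+C\sqrt n)\psi$. As $\psi\ge f$, for large $n$ this gives
$\cL\psi\le-cn/(1+x^2)$.

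It follows that, for a large enough constant $M$ and either choice of
sign, $u=\pm w-Mn^{-\alpha}\psi$ satisfies $\cL u>0$ on $Q$. By (MP), the
maximum of $u$ lies on the top, bottom or right edge. On the first two,
$u\le Cn^{-\alpha}$. On the right edge,
$\psi\ge cn^{-1}e^{\sqrt n\,(t_2-t_1)}$, so $u<0$ for large $n$. Thus
$u\le Cn^{-\alpha}$ on all of $Q$. Since $\psi\le2$ for $t\le t_1$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
Take $w=F-G$, which is bounded. Lemmas \ref{lem:pde} and \ref{lem:approx}
give $|\cL w|\le C/(1+x^2)$. By \eqref{eq:edges}, $G$ is exponentially
close to $1$ on the bottom edge and to $0$ on the top edge, so Lemma
\ref{lem:tail} gives $w=O(n^{-1})$ on both. Apply Lemma \ref{lem:compare}
with $\alpha=1$ and set $\ell=\ell_*$. This proves the theorem for
$x_0\le x\le x_1$, where $x_0\le-c\sqrt n$ and $x_1\ge c\sqrt n$ are the
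values of $x$ at $t_0$ and $t_1$.

For $x<x_0$, the approximation $G$ is exponentially small, and
$0\le\mP(R_n\le x)\le\mP(R_n\le x_0)=O(n^{-1})$. For $x>x_1$, the same
argument applies to $1-G$ and $\mP(R_n>x)$.
\end{proof}

\section{Discussion}

Yang and Johnstone observed that a second order expansion by their method
seems to call for a refinement of the Bai--Silverstein theorem. Here the
higher terms need no new estimate. By \eqref{eq:hermite}, $\cL_0$ is
invertible on $\cP$. Starting from $q_0=\Phi$ and the function $q_1$
above, we can therefore define $q_j\in\cP$ by
\[
\cL_0q_j=-\cL_1q_{j-1}-\cL_2q_{j-2},\qquad j\ge2 .
\]

\begin{proposition}
Under Model (M), for each fixed $r\ge1$ and uniformly in $x\in\mathbb R$,
\[
\mP(R_n\le x)=\Phi(x)+\sum_{j=1}^rn^{-j/2}q_j(x;\ell_*,\gamma_n)
+O(n^{-(r+1)/2}).
\]
\end{proposition}

\begin{proof}
For $G_r=\sum_{j=0}^rn^{-j/2}q_j$, the recursion gives
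\[
\cL G_r=n^{(1-r)/2}(\cL_1q_r+\cL_2q_{r-1})+n^{-r/2}\cL_2q_r .
\]
Repeat the proof of Theorem \ref{th:second} with $w=F-G_r$, taking
$\alpha=(r+1)/2$ in Lemma \ref{lem:compare} and $m\ge\alpha$ in Lemma
\ref{lem:tail}.
\end{proof}

Supercriticality enters through the lower bound on $\rho'$, which makes
$\cL_0$ invertible and gives the barrier its strength. The constants are
therefore not uniform as $\ell_*$ approaches $1+\sqrt\gamma$.

Lemma \ref{lem:pde} depends on the Gaussian density, and on there being
only two distinct population eigenvalues, the larger one simple. The
argument as it stands does not give the extensions of Yang (2019) or Wei,
Hu and Bai (2025).

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item Bai, Z.~D. and Silverstein, J.~W. (2004). CLT for linear spectral
statistics of large-dimensional sample covariance matrices.
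\emph{Ann. Probab.} \textbf{32}, 553--605.

\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition
of the largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann. Probab.} \textbf{33}, 1643--1697.

\item Bloemendal, A. and Vir\'ag, B. (2013). Limits of spiked random
matrices I. \emph{Probab. Theory Related Fields} \textbf{156}, 795--825.

\item Constantine, A.~G. (1963). Some non-central distribution problems in
multivariate analysis. \emph{Ann. Math. Statist.} \textbf{34}, 1270--1285.

\item Guionnet, A. and Zeitouni, O. (2000). Concentration of the spectral
measure for large matrices. \emph{Electron. Commun. Probab.} \textbf{5},
119--136.

\item Hashiguchi, H., Numata, Y., Takayama, N. and Takemura, A. (2013).
The holonomic gradient method for the distribution function of the largest
root of a Wishart matrix. \emph{J. Multivariate Anal.} \textbf{117},
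296--312.

\item Muirhead, R.~J. (1970a). Systems of partial differential equations
for hypergeometric functions of matrix argument. \emph{Ann. Math.
Statist.} \textbf{41}, 991--1001.

\item Muirhead, R.~J. (1970b). Asymptotic distributions of some
multivariate tests. \emph{Ann. Math. Statist.} \textbf{41}, 1002--1010.

\item Paul, D. (2007). Asymptotics of sample eigenstructure for a large
dimensional spiked covariance model. \emph{Statist. Sinica} \textbf{17},
1617--1642.

\item Petrov, V.~V. (1975). \emph{Sums of Independent Random Variables}.
Springer.

\item Protter, M.~H. and Weinberger, H.~F. (1967). \emph{Maximum
Principles in Differential Equations}. Prentice-Hall.

\item Ram\'irez, J.~A. and Rider, B. (2017). Spiking the random matrix
hard edge. \emph{Probab. Theory Related Fields} \textbf{169}, 425--467.

\item Wei, Y., Hu, J. and Bai, Z. (2025). Edgeworth corrections for the
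spiked eigenvalues of non-Gaussian sample covariance matrices with
applications. arXiv:2507.09584.

\item Yang, J. (2019). \emph{Edgeworth Approximations for Spiked PCA
Models and Applications}. Ph.D. thesis, Stanford University.

\item Yang, J. and Johnstone, I.~M. (2018). Edgeworth correction for the
largest eigenvalue in a spiked PCA model. \emph{Statist. Sinica}
\textbf{28}, 2541--2564. arXiv:1710.06899.

\end{list}}

\end{document}
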